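\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\cX{\mathcal{X}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Minimal log discrepancies and $F$-purity]{Semicontinuity of minimal log discrepancies and $F$-purity}
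\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 14B05; Secondary 13A35, 14E18.}

\begin{abstract}
We prove Ambro's semicontinuity conjecture for $F$-pure pairs on normal local complete intersections of any dimension, in every positive characteristic. More generally, it is enough that the pair stay log canonical when a small multiple of its non-$F$-pure locus is added. In place of resolution of singularities, we show that the divisors of bounded log discrepancy over such a pair have their centers on finitely many smooth models on which the pair is monomial.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $X$ be a normal $\QQ$-Gorenstein variety over an algebraically closed field $k$, and let $\fra=\fra_1^{r_1}\cdots\fra_s^{r_s}$ be a formal product of nonzero ideals, with nonnegative real exponents. The minimal log discrepancy $\mld_x(X,\fra)$ is the infimum of the log discrepancies $a_E(X,\fra)$ of the divisors $E$ centered at the point $x$. Ambro conjectured in \cite{Ambro} that it is a lower semicontinuous function of the closed point $x$. Shokurov showed in \cite{Shokurov} that this conjecture and the ascending chain condition (ACC) for minimal log discrepancies together imply termination of flips.

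In characteristic zero, semicontinuity was proved for smooth varieties in \cite{EMY}, for local complete intersections in \cite{EM}, and in general in the recent preprint \cite{Landi}. In positive characteristic it is open even for smooth varieties. Jet schemes still express $\mld_x$ as an infimum of lower semicontinuous functions (see \cite{IR,Zhu}), but without a log resolution one does not know that finitely many of these functions suffice. Ishii formulated the missing statement as her finite determination conjecture in \cite{Ishii1}. The closest earlier result in arbitrary dimension is due to Shibata \cite{Shibata}, who proved semicontinuity when $X$ is smooth and the exponent of the ideal is strictly less than its log canonical threshold. This leaves out the pairs at the threshold, and these include all the pairs that come from local complete intersections by inversion of adjunction.

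From now on $k$ has characteristic $p>0$. We denote by $Z$ the closed set where $(X,\fra)$ is not $F$-pure (see \S\ref{cartier} for the definition), and by $I_Z$ its ideal. Consider the condition
\begin{equation}\tag{$*$}\label{star}
(X,\fra\cdot I_Z^{\epsilon})\ \text{is log canonical for some}\ \epsilon>0.
\end{equation}
It holds for every $F$-pure pair. It also holds in Shibata's setting, where $Z$ is contained in the zero locus of the ideal. For a pair that has a log resolution, (\ref{star}) says that the pair is log canonical, and $F$-pure at the generic point of each log canonical center. Our main result is the following.

\medskip
\noindent{\bf Theorem A}. If $X$ is a normal local complete intersection variety and $(X,\fra)$ satisfies (\ref{star}), then $x\mapsto\mld_x(X,\fra)$ is lower semicontinuous on the closed points of $X$.
\medskip

We prove this for the fibers of a flat family (Theorem~\ref{family}). It follows that in a family of normal $F$-pure local complete intersections, being terminal and being canonical are open conditions.

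Semicontinuity is deduced from a bound on the divisors needed to compute $\mld_x$. Musta\c{t}\u{a} and Nakamura conjectured in \cite{MN} that on a fixed klt germ, and for fixed exponents, one can always use a divisor $E$ whose log discrepancy $A_X(E)$ with respect to $X$ is bounded. This is known, for instance, for smooth threefolds in characteristic zero \cite{Kawakita} and for smooth surfaces in characteristic $p$ \cite{Ishii2}. We obtain it in all dimensions for $F$-pure pairs whose ideals have bounded degree.

\medskip
\noindent{\bf Theorem B}. Let $X\subseteq\AAA^N$ be a normal $\QQ$-Gorenstein closed subvariety, and fix $d$ and $s$. There is $\ell$ with the following property. If $\fra_1,\ldots,\fra_s$ are generated by polynomials of degree $\leq d$ and $(X,\fra)$ is $F$-pure at $x$, then $\mld_x(X,\fra)$ is computed by a divisor $E$ with $A_X(E)\leq\ell$. When the exponents vary in a set with the descending chain condition, these minimal log discrepancies satisfy the ACC.
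\medskip

We do not know how to remove (\ref{star}) from Theorem~A, or the degree bound from Theorem~B. In particular, we do not settle the two conjectures in full.

Both results rest on a partial substitute for log resolution. A \emph{monomial chart} is a smooth affine variety, with a birational morphism to $X$, on which the ideals $\fra_j$ and the relative canonical divisor are given by monomials.

\medskip
\noindent{\bf Theorem C}. If $X$ is normal and $\QQ$-Gorenstein and $(X,\fra)$ satisfies (\ref{star}), then for every $M$ there are finitely many monomial charts such that each divisor $E$ over $X$ with $a_E(X,\fra)\leq M$ has a center on one of them.
\medskip

Note that $A_X(E)$ need not be bounded on these divisors, as the pair $(\AAA^2,(xy))$ shows. The proof goes as follows. The Cartier operator satisfies an inequality along each divisor $E$, and $F$-purity provides a rational function for which this inequality is sharp up to an error $p\cdot a_E(X,\fra)$. Since the Cartier operator contracts degrees, the function can be taken in a finite-dimensional space independent of $E$. It therefore survives in an ultralimit of the divisors. The errors are bounded nonnegative integers, so in the limit there is a function with the least error. This forces the limit valuation to be Abhyankar, and such valuations can be monomialized by a theorem of Knaf and Kuhlmann \cite{KK}.

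Several of the ingredients have earlier sources. The comparison of Frobenius splittings with discrepancies goes back to Hara and Watanabe \cite{HW}, and Canton used it in \cite{Canton} to define log discrepancies of arbitrary real valuations. The contraction of degrees appears in \cite{Anderson,BMS,Blickle}. Frobenius splittings of valuation rings are studied in \cite{DS,Datta}, and ultraproducts were applied to log canonical thresholds in \cite{dFM}.

We discuss monomial charts in \S\ref{charts} and prove the estimate for the Cartier operator in \S\ref{cartier}. Stronger forms of Theorems C, B and A are proved, in this order, in \S\ref{main_section}.

\section{Log discrepancies and monomial charts}\label{charts}

We begin with notation and some standard facts. Throughout, $X$ is a normal $\QQ$-Gorenstein variety of dimension $n\geq 1$ over $k$, with function field $L$. We call a formal product $\fra=\prod_{j=1}^s\fra_j^{r_j}$ as above an \emph{$\RR$-ideal}.

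A divisor over $X$ is a prime divisor $E$ on a normal variety $Y$ with a birational morphism $Y\to X$, not necessarily proper. We only keep track of its valuation $\ord_E$. Its \emph{center} on $X$ is the image of its generic point. We put
$$A_X(E)=1+\ord_E(K_{Y/X}),\qquad a_E(X,\fra)=A_X(E)-\sum_jr_j\ord_E(\fra_j).$$
The pair is \emph{log canonical} if $a_E(X,\fra)\geq0$ for all $E$. For a point $\xi\in X$ other than the generic point, $\mld_\xi(X,\fra)$ is the infimum of $a_E(X,\fra)$ over the divisors with center $\xi$. Such a divisor \emph{computes} $\mld_\xi(X,\fra)$ if it attains the infimum.

A \emph{monomial chart} for $(X,\fra)$ consists of a birational morphism $\pi\colon Y\to X$, with $Y$ smooth and affine, and functions $y_1,\ldots,y_t\in\cO(Y)$, such that $dy_1\wedge\cdots\wedge dy_t$ vanishes nowhere and
$$K_{Y/X}=\sum_l\kappa_l\Div(y_l),\qquad \fra_j\cdot\cO_Y=\Big(\prod_ly_l^{b_{jl}}\Big).$$
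The numbers $\kappa_l$ and $b_{jl}$ are the \emph{multiplicities} of the chart. We write $\alpha_l=1+\kappa_l-\sum_jr_jb_{jl}$.

For a nongeneric point $\zeta\in Y$, let $J(\zeta)=\{l\mid y_l(\zeta)=0\}$, and let $E_\zeta$ be the divisor given by the order of vanishing at $\zeta$. Since $A_Y(E_\zeta)=\codim\zeta$, we have
\begin{equation}\label{blowup}
a_{E_\zeta}(X,\fra)=\codim\zeta+\sum_{l\in J(\zeta)}(\alpha_l-1).
\end{equation}

\begin{lemma}\label{snc}
Suppose that $E$ has center $\zeta$ on a monomial chart, and that $\mld_{\pi(\zeta)}(X,\fra)\geq0$. Then $a_E(X,\fra)\geq a_{E_\zeta}(X,\fra)$.
\end{lemma}

\begin{proof}
Complete the $y_l$, $l\in J(\zeta)$, to a regular system of parameters $u_1,\ldots,u_c$ of $\cO_{Y,\zeta}$. Put $\beta_i=\alpha_l$ if $u_i=y_l$, and $\beta_i=1$ for the added parameters. Let $z_1,\ldots,z_{n-c}$ lift a separating transcendence basis of $k(\zeta)$, so that $du\wedge dz$ generates $\omega_Y$ at $\zeta$. The form $du\wedge dz/(u_1\cdots u_c)$ has at most a simple pole along $E$. Hence $A_Y(E)\geq\sum_i\ord_E(u_i)$, that is,
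$$a_E(X,\fra)\geq\sum_i\beta_i\ord_E(u_i).$$
Equality holds for the monomial divisors given by positive coprime weights on the $u_i$. Their log discrepancies are nonnegative, so $\beta_i\geq0$ for all $i$. We conclude that $a_E(X,\fra)\geq\sum_i\beta_i=a_{E_\zeta}(X,\fra)$.
\end{proof}

Let $v$ be a valuation of $L$ that is trivial on $k$, with value group $\Gamma$ of any rank and residue field $k(v)$. Abhyankar's inequality says that
$$\dim_{\QQ}(\Gamma\otimes\QQ)+\trdeg_kk(v)\leq n,$$
and $v$ is \emph{Abhyankar} when equality holds. In this case $\Gamma$ and $k(v)$ are finitely generated. We use the following form of \cite[Theorem~1.1]{KK}, whose separability hypothesis holds because $k$ is perfect: if $v$ is Abhyankar and $S$ is a finite set of nonzero elements of its valuation ring, then $v$ is centered at a smooth point $\zeta$ of a model $Y$ of $L$, with $\dim\cO_{Y,\zeta}=\dim_\QQ(\Gamma\otimes\QQ)$, such that each element of $S$ is a unit times a monomial in a fixed regular system of parameters of $\cO_{Y,\zeta}$.

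\begin{proposition}\label{monomialize}
An Abhyankar valuation that has a center on $X$ has a center on some monomial chart for $(X,\fra)$.
\end{proposition}

\begin{proof}
We may assume that $X=\Spec R$, and that $\cO_X(mK_X)$ is generated by an $m$-canonical form $\tau$. Choose $w_1,\ldots,w_t\in L$ whose values are positive and form a basis of $\Gamma$. Choose also lifts $z_1,\ldots,z_{n-t}$ of a separating transcendence basis of $k(v)$. Write $\tau=g\theta^{m}$, where
$$\theta=\frac{dw_1}{w_1}\wedge\cdots\wedge\frac{dw_t}{w_t}\wedge dz_1\wedge\cdots\wedge dz_{n-t}.$$
Let $S$ contain the $w_i$, the $z_i$, generators of the algebra $R$, and one of $g^{\pm1}$ with nonnegative value. For each $j$, take a finite set of generators of $\fra_j$, and include in $S$ one of least value, together with the quotients of the others by it.

Let $(Y,\zeta)$ be as in the theorem above, with parameters $y_1,\ldots,y_t$. Near $\zeta$ the variety $Y$ maps to $X$, and each $\fra_j\cdot\cO_Y$ is generated by a monomial. The residues of the $z_i$ are a separating transcendence basis of $k(\zeta)\subseteq k(v)$, so $dy\wedge dz$ generates $\omega_Y$ at $\zeta$. Since the $v(w_i)$ generate $\Gamma$, the matrix of exponents of the $w_i$ lies in $\mathrm{GL}_t(\ZZ)$. It follows that $\theta$ is a unit times $dy\wedge dz/(y_1\cdots y_t)$. As $g$ is a unit times a Laurent monomial, a small affine neighborhood of $\zeta$ is a monomial chart.
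\end{proof}

\begin{corollary}\label{upper}
There is $M_0>0$ such that every nongeneric point of $X$ is the center of a divisor $E$ with $A_X(E)\leq M_0$.
\end{corollary}

\begin{proof}
Each point of $X$ is the center of a divisorial or trivial valuation, so it lies in the image of a monomial chart for $(X,\cO_X)$. These images are constructible, hence finitely many of them cover $X$ by Noetherian induction. The assertion now follows from (\ref{blowup}).
\end{proof}

\section{An estimate for the Cartier operator}\label{cartier}

In this section $X=\Spec R$ is affine, and $q$ stands for $p^e$, with $e\geq1$. An additive map $\phi$ is \emph{$p^{-e}$-linear} if $\phi(c^qf)=c\phi(f)$ for all $c$ and $f$. Let $\sigma_e\subseteq R$ be the ideal generated by the elements $\phi(f)$, where $\phi\colon R\to R$ is $p^{-e}$-linear and $f\in\prod_j\fra_j^{\lfloor r_j(q-1)\rfloor}$. Its formation commutes with localization.

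We say that $(X,\fra)$ is \emph{$F$-pure} at $\xi$ if $\sigma_e$ is the unit ideal at $\xi$ for infinitely many $e$. This is implied by $F$-purity in the sense of \cite{HW,Takagi}. We will see that the ideals $\sum_{e\geq e_0}\sigma_e$ are independent of $e_0\gg0$. Their common value $\sigma=\sigma(X,\fra)$ is a variant of the non-$F$-pure ideal of \cite{FST}, and its zero locus is the set $Z$ of the Introduction.

Fix a nonzero $\omega\in\Omega^n_{L/k}$, and let $K$ be its divisor on $X$. For a prime divisor $E$ on any normal model of $L$, put $A_\omega(E)=1+\ord_E(\omega)$. If $E$ is over $X$, then
$$A_X(E)=A_\omega(E)-\ord_E(K).$$
The Cartier operator $C$ on top forms gives a nonzero $p^{-1}$-linear map $\Phi\colon L\to L$, defined by $C(h\omega)=\Phi(h)\omega$. We need two standard facts (see \cite[\S1.3]{BK}, applied on the smooth locus). First, $C$ preserves regular forms on a smooth variety. Second, the $p^{-e}$-linear maps $R\to R$ are exactly the maps $f\mapsto\Phi^e(uf)$ with $u\in R((1-q)K)$, that is, with $\Div(u)\geq(q-1)K$.

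By the first fact, if a form has order $b$ along $E$, then its image under $C$ has order at least $\lfloor b/p\rfloor\geq\frac{b+1}{p}-1$. Iterating, we get
\begin{equation}\label{basic}
\ord_E(\Phi^e(h))+A_\omega(E)\geq\frac{\ord_E(h)+A_\omega(E)}{p^e}.
\end{equation}
In particular, when $\Phi(h)\neq0$, the number
$$\delta_E(h):=p\cdot\ord_E(\Phi(h))-\ord_E(h)+(p-1)A_\omega(E)$$
is a nonnegative integer.

Let $W\subseteq R$ be a finite-dimensional $k$-subspace. We say that $\fra$ is \emph{generated in $W$} if each $\fra_j$ is generated by elements of $W$. The goal of this section is the following estimate.

\begin{theorem}\label{key}
Given $W$ and $\rho>0$, there is a finite-dimensional $k$-subspace $V\subseteq L$ with the following property. Suppose that $\fra$ is generated in $W$ and $\sum_jr_j\leq\rho$. Then the ideal $\sigma=\sigma(X,\fra)$ is well defined and nonzero, and for every divisor $E$ over $X$ there is $h\in V$ with $\Phi(h)\neq0$ and
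$$0\leq\delta_E(h)\leq p\cdot\big(a_E(X,\fra)+\ord_E(\sigma)\big).$$
\end{theorem}

Let $\overline X$ be a normal projective model of $L$. For a Weil divisor $H$ on $\overline X$, we write $\Gamma(H)=H^0(\overline X,\cO_{\overline X}(H))\subseteq L$.

\begin{lemma}\label{contract}
If $H$ is effective and $H\geq\Div_{\overline X}(\omega)$, then for all integers $a,e\geq0$ we have
$$\Phi^e(\Gamma(aH))\subseteq\Gamma\big((\lceil a/p^e\rceil+1)H\big).$$
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor on $\overline X$, with coefficient $b$ in $H$. We have $A_\omega(D)\leq1+b$. For $h\in\Gamma(aH)$, the inequality (\ref{basic}) gives
$$\ord_D(\Phi^e(h))\geq-\frac{ab}{p^e}-\Big(1-\frac1{p^e}\Big)(1+b)>-(\lceil a/p^e\rceil+1)b-1.$$
This proves the lemma, since orders of vanishing are integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Choose $m\geq1$ such that $mK$ is Cartier, and algebra generators $z_1,\ldots,z_N$ of $R$. Take $H$ as in the lemma, large enough that $\Gamma(H)$ contains $W$, the $z_i$, and generators of the $R$-modules $R(-cK)$ for $0\leq c\leq m$. We put
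$$B=N+1+\lceil\rho\rceil,\qquad V=\Gamma((Bp+1)H).$$

By the description of the $p^{-e}$-linear maps, we have $\sigma_e=\Phi^e(J_e)$, where
$$J_e=R((1-q)K)\cdot\prod_j\fra_j^{\lfloor r_j(q-1)\rfloor}.$$
Write $q-1=bm+c$ with $0\leq c<m$, so that $R((1-q)K)=R(-mK)^b\cdot R(-cK)$. The ring $R$ is generated over its subring of $q$-th powers by the monomials in the $z_i$ with exponents less than $q$. Therefore $J_e$ is generated over that subring by products of at most
$$N(q-1)+(b+1)+\rho(q-1)\leq Bq$$
elements of $\Gamma(H)$. It follows that $\sigma_e$ is generated by the $k$-vector space
$$U_e:=\Phi^e\big(J_e\cap\Gamma(BqH)\big),$$
which lies in $\Gamma((B+1)H)$ by Lemma~\ref{contract}. Each $U_e$ is nonzero, since $J_e$ spans $L$ over $L^q$. The spaces $\sum_{e\geq e_0}U_e$ form a decreasing sequence in a finite-dimensional space, so they stabilize. Hence $\sigma$ is well defined and nonzero.

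Now let $E$ be a divisor over $X$, and write $v=\ord_E$, $A=A_\omega(E)$ and $a=a_E(X,\fra)$. There are arbitrarily large $e$ for which some $g\in J_e\cap\Gamma(BqH)$ satisfies $v(\Phi^e(g))=v(\sigma)$. For such $e$ and $g$, put $h=\Phi^{e-1}(g)$. Then $h\in V$ by Lemma~\ref{contract}, and $v(\Phi(h))=v(\sigma)$.

Since $g\in J_e$ and $v(K)+\sum_jr_jv(\fra_j)=A-a$, we have
$$v(g)\geq(q-1)(A-a)-\sum_jv(\fra_j).$$
Applying (\ref{basic}) to $\Phi^{e-1}$, we deduce
$$v(h)+A\geq\frac pq\big(v(g)+A\big)\geq pA-p\Big(1-\frac1q\Big)a-\frac pq\sum_jv(\fra_j).$$
This can be rewritten as
$$\delta_E(h)\leq p\big(a+v(\sigma)\big)+\frac pq\Big(\sum_jv(\fra_j)-a\Big).$$
The last term tends to zero as $e$ grows, and $\delta_E(h)$ is an integer. The required inequality thus holds once $e$ is large.
\end{proof}

\begin{remark}\label{Fpure_lc}
If $(X,\fra)$ is $F$-pure at $\xi$, then $\ord_E(\sigma)=0$ for every $E$ with center $\xi$. The theorem then recovers the fact, going back to \cite{HW}, that $\mld_\xi(X,\fra)\geq0$. In particular, $\mld_\xi(X,\fra\cdot\sigma^\epsilon)\geq0$ for every $\epsilon>0$.
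\end{remark}

We will combine the estimate with the following criterion. Its hypothesis makes the valuation ring Frobenius split. Conversely, the valuation ring of an Abhyankar valuation is Frobenius split by \cite{Datta}.

\begin{lemma}\label{criterion}
Let $v$ be a valuation of $L$, trivial on $k$ and of any rank, and let $\phi\colon L\to L$ be a nonzero $p^{-1}$-linear map. If the set
$$\{p\cdot v(\phi(h))-v(h)\mid \phi(h)\neq0\}$$
has a least element, then $v$ is Abhyankar.
\end{lemma}

\begin{proof}
Suppose that the minimum is attained at $h$, and put $\psi(f)=\phi(hf)/\phi(h)$. Then $\psi(1)=1$, and $p\cdot v(\psi(f))\geq v(f)$ for all $f$.

Choose elements of $L$ whose values represent the classes in $\Gamma/p\Gamma$, and units whose residues form a basis of $k(v)$ over $k(v)^p$. Let $g_1,\ldots,g_N$ be the products of one element of each kind. As $\Gamma$ is torsion-free and $k$ is perfect, we have
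$$N=[\Gamma:p\Gamma]\cdot[k(v):k(v)^p]\leq p^{\dim_\QQ(\Gamma\otimes\QQ)+\trdeg_kk(v)}.$$

For every nonzero $f\in L$ we can write $f^{-1}=\sum_ic_i^pg_i+f'$, with $c_i\in L$ and $v(f')>v(f^{-1})$. Multiplying by $f$ and applying $\psi$ gives
$$1=\sum_ic_i\psi(g_if)+\psi(ff').$$
The last term has positive value, so $\psi(g_if)\neq0$ for some $i$. Thus $f\mapsto(\psi(g_if)^p)_i$ is an injective $L^p$-linear map $L\to(L^p)^{\oplus N}$. We conclude that $N\geq[L:L^p]=p^n$, hence $v$ is Abhyankar.
\end{proof}

\section{The main results}\label{main_section}

We start with a version of Theorem~C that puts no condition on the singularities and allows the ideals to vary.

\begin{theorem}\label{main}
Let $X=\Spec R$ be affine. Fix a finite-dimensional subspace $W\subseteq R$, an integer $s$, and $\rho,M>0$. Consider the couples $(\fra,E)$, where $\fra=\prod_{j=1}^s\fra_j^{r_j}$ is generated in $W$, with $\sum_jr_j\leq\rho$, and $E$ is a divisor over $X$ such that
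$$a_E(X,\fra)+\ord_E(\sigma(X,\fra))\leq M.$$
\begin{enumerate}
\item[(i)] There is $\ell$ such that for every such couple, $E$ has a center on a monomial chart for $(X,\fra)$ whose multiplicities have absolute value $\leq\ell$.
\item[(ii)] For fixed $\fra$, there are finitely many monomial charts such that every such $E$ has a center on one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
We first describe the limit of a family $(\fra^{(i)},E_i)_{i\in I}$ of such couples along an ultrafilter on $I$. The phrase ``almost all $i$'' refers to this ultrafilter. Let $k^*$, $L^*$ and $\ZZ^*$ be the ultrapowers of $k$, $L$ and $\ZZ$. The field $k^*$ is algebraically closed, and it is linearly disjoint from $L$ over $k$. Hence the compositum $L'=k^*L\subseteq L^*$ is the function field of $X'=X\times_kk^*$. The valuations $\ord_{E_i}$ define a valuation $v$ of $L'$ with values in $\ZZ^*$. It is trivial on $k^*$ and nonnegative on $R\otimes_kk^*$.

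\begin{lemma}\label{limit}
The valuation $v$ is Abhyankar over $k^*$, and its restriction to $L$ is Abhyankar over $k$.
\end{lemma}

\begin{proof}
Applying $\Phi$ componentwise gives a $p^{-1}$-linear map on $L^*$, still denoted by $\Phi$. It preserves $L'$, because $L$ spans $L'$ over $(L')^p$. Let $A\in\ZZ^*$ be the class of $(A_\omega(E_i))_i$. For $h\in L'$ with $\Phi(h)\neq0$, it follows from (\ref{basic}) that
$$\delta(h):=p\cdot v(\Phi(h))-v(h)+(p-1)A\geq0\quad\text{in }\ZZ^*.$$
By Theorem~\ref{key}, there are $h_i\in V$ with $\delta_{E_i}(h_i)\leq pM$. Since $V$ has finite dimension, the class $h$ of $(h_i)_i$ lies in $V\otimes_kk^*\subseteq L'$. It satisfies $\delta(h)\leq\lfloor pM\rfloor$. Only finitely many elements of $\ZZ^*$ lie between $0$ and $\lfloor pM\rfloor$, so $\delta$ attains a minimum on $L'$. The first assertion follows from Lemma~\ref{criterion}, applied over $k^*$.

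The $n$ elements of $L'$ whose values and residues give equality in Abhyankar's inequality lie in $k_1L$, for some subfield $k_1\subseteq k^*$ finitely generated over $k$. As $v$ is trivial on $k_1$, its restriction to $k_1L$ is Abhyankar over $k$. Abhyankar's inequalities for the extensions $k_1L/L$ and $L/k$ add up to the one for $k_1L/k$. Both are therefore equalities.
\end{proof}

Suppose that (ii) fails, and let $I$ be the set of all the divisors in question. For each monomial chart, consider the set of $E\in I$ that have no center on it. These sets have the finite intersection property, so they all belong to one ultrafilter. By Lemma~\ref{limit} and Proposition~\ref{monomialize}, the restriction to $L$ of the limit valuation has a center on a monomial chart $Y$. Since $\cO(Y)$ is finitely generated, almost all $\ord_E$ are nonnegative on $\cO(Y)$. This contradicts the choice of the ultrafilter.

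Suppose now that (i) fails. For each $i\geq1$, choose a couple $(\fra^{(i)},E_i)$ for which $\ell=i$ does not work, and fix a nonprincipal ultrafilter. Each $\fra_j^{(i)}$ is generated by $\dim W$ elements of $W$. The classes of these generators lie in $W\otimes_kk^*$, and they generate a nonzero ideal $\fra'_j$ on $X'$. By Lemma~\ref{limit} and Proposition~\ref{monomialize}, $v$ has a center on a monomial chart $Y'\to X'$ for the ideals $\fra'_j$.

The chart and the chosen generators are defined over a finitely generated $k$-subalgebra $S\subseteq k^*$. After inverting an element of $S$, we may assume that the fiber $Y_b\to X$ over each $k$-point $b$ of $\Spec S$ is a monomial chart for the specialized ideals, with the same multiplicities as $Y'$. Since $S$ is finitely presented, the inclusion $S\to k^*$ is represented by $k$-points $b_i$. For almost all $i$, the ideals specialized at $b_i$ are the $\fra_j^{(i)}$.

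Let $w$ be one of finitely many algebra generators of the coordinate ring of the chart over $S$. It is a quotient of two elements of $R\otimes_kS$, so its class in $L^*$ is represented by its specializations $w(b_i)\in L$. As $v(w)\geq0$, we have $\ord_{E_i}(w(b_i))\geq0$ for almost all $i$. Thus $E_i$ has a center on $Y_{b_i}$ for almost all $i$. The multiplicities of these charts do not depend on $i$, which is a contradiction.
\end{proof}

Theorem~C follows from part (ii), applied on a finite affine cover. Indeed, $\sigma$ contains a power of $I_Z$, so (\ref{star}) gives $\epsilon>0$ such that $a_E(X,\fra)\geq\epsilon\cdot\ord_E(\sigma)$ for all $E$.

\begin{theorem}\label{bounded}
Let $X$ be affine, and fix $W$, $s$ and $\epsilon>0$. There is $\ell$ with the following property. Suppose that $\fra=\prod_{j=1}^s\fra_j^{r_j}$ is generated in $W$, and that $\xi$ is a nongeneric point with
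$$\mld_\xi\big(X,\fra\cdot\sigma(X,\fra)^\epsilon\big)\geq0.$$
Then $\mld_\xi(X,\fra)$ is computed by a divisor $E$ with $A_X(E)\leq\ell$ and $\ord_E(\fra_j)\leq\ell$ for all $j$.
\end{theorem}

\begin{proof}
If $\fra_j$ is the unit ideal at $\xi$, we may replace $r_j$ by $0$, since this changes nothing near $\xi$. The divisor given by Corollary~\ref{upper} then shows that
$$0\leq\mld_\xi(X,\fra)\leq M_0-\sum_jr_j.$$
In particular $\sum_jr_j\leq M_0$, and it is enough to consider the divisors $E$ with center $\xi$ and $a_E(X,\fra)\leq M_0$. For these we have $\ord_E(\sigma)\leq M_0/\epsilon$.

Let $\ell_0$ be given by Theorem~\ref{main}(i), for $\rho=M_0$ and $M=M_0(1+1/\epsilon)$. Each $E$ as above has a center $\zeta$ on a chart with multiplicities bounded by $\ell_0$. The divisor $E_\zeta$ has center $\xi$ on $X$, and it satisfies
$$0\leq A_X(E_\zeta)\leq n(1+\ell_0),\qquad\ord_{E_\zeta}(\fra_j)\leq n\ell_0.$$
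By Lemma~\ref{snc}, we have $a_{E_\zeta}(X,\fra)\leq a_E(X,\fra)$. If $mK_X$ is Cartier, then $A_X$ takes values in $\frac1m\ZZ$. Hence the numbers $a_{E_\zeta}(X,\fra)$ form a finite set, and the least of them is $\mld_\xi(X,\fra)$.
\end{proof}

By Remark~\ref{Fpure_lc}, this gives the first assertion of Theorem~B. It also shows that the minimal log discrepancies in that theorem have the form $A-\sum_jm_jr_j$, where $A$ and the integers $m_j\geq0$ range over finite sets. The assertion about the ACC follows.

\begin{corollary}\label{constructible}
If $(X,\fra)$ satisfies {\rm(\ref{star})}, then the function $\xi\mapsto\mld_\xi(X,\fra)+\dim\overline{\{\xi\}}$, with the value $n$ at the generic point, is constructible on $X$. In particular, for a general closed point $x$ of $\overline{\{\xi\}}$ we have
$$\mld_x(X,\fra)=\mld_\xi(X,\fra)+\dim\overline{\{\xi\}}.$$
\end{corollary}

\begin{proof}
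Take the charts of Theorem~C for $M=M_0$. By Lemma~\ref{snc}, $\mld_\xi(X,\fra)$ is the minimum of (\ref{blowup}) over the points $\zeta$ of these charts that lie over $\xi$. Divide each chart into the locally closed strata $S$ on which $J(\zeta)$ is a fixed set $J_S$. We get
$$\mld_\xi(X,\fra)+\dim\overline{\{\xi\}}=\min_S\Big(n-\dim S_\xi+\sum_{l\in J_S}(\alpha_l-1)\Big),$$
where $S$ runs over the strata whose fiber $S_\xi$ is nonempty. There are finitely many strata, and the dimension of the fibers of a morphism of finite type is constructible.
\end{proof}

To pass to semicontinuity, we use two results on arc spaces that hold in any characteristic. Let $\frc=\prod_j\frc_j^{r_j}$ be an $\RR$-ideal on $\AAA^N$, and let $x$ be a closed point. For a tuple $\mathbf m=(m_j)$ of nonnegative integers, let $c_{\mathbf m}(x,\frc)$ be the codimension, in the space of all arcs on $\AAA^N$, of the set of arcs through $x$ along which each $\frc_j$ has order $\geq m_j$. It is $\infty$ if this set is empty.

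\begin{enumerate}
\item[(a)] For a divisor $E$ with center $x$, there is an irreducible closed cylinder of codimension $A_{\AAA^N}(E)$ whose generic arc induces $\ord_E$. Conversely, the generic arc of an irreducible closed cylinder of arcs through $x$ induces $b\cdot\ord_E$, for some such $E$ and some integer $b\geq1$, and the cylinder has codimension $\geq b\cdot A_{\AAA^N}(E)$. See \cite{Zhu} and \cite[\S3]{IR}. Consequently, if $\mld_x(\AAA^N,\frc)\geq0$, then
\begin{equation}\label{jets}
\mld_x(\AAA^N,\frc)\leq c_{\mathbf m}(x,\frc)-\sum_jr_jm_j\quad\text{for all }\mathbf m,
\end{equation}
with equality when $m_j=\ord_E(\frc_j)$ for a divisor $E$ that computes the left-hand side.
\item[(b)] Let $X\subseteq\AAA^N$ be a normal local complete intersection subvariety of codimension $c\geq1$, with ideal $I_X$. Let $\frb$ be an $\RR$-ideal on $\AAA^N$ whose factors restrict to nonzero ideals on $X$. If $x\in X$ and $\mld_x(X,\frb\cdot\cO_X)\geq0$, then
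$$\mld_x(X,\frb\cdot\cO_X)=\mld_x(\AAA^N,I_X^c\cdot\frb).$$
This is inversion of adjunction for Mather--Jacobian discrepancies \cite[\S3]{IR}, which agree with the usual discrepancies on $X$. The case of one ideal implies the case of rational exponents. The general case follows by approximating the exponents from below.
\end{enumerate}

The next theorem contains Theorem~A as the case when $T$ is a point.

\begin{theorem}\label{family}
Let $f\colon\cX\to T$ be a flat morphism of varieties whose closed fibers $X_t$ are normal local complete intersection varieties of dimension $n$. Let $\fra$ be an $\RR$-ideal on $\cX$ that restricts to an $\RR$-ideal $\fra_t$ on each $X_t$. Suppose that for some $\epsilon>0$ all the pairs $(X_t,\fra_t\cdot\sigma(X_t,\fra_t)^\epsilon)$ are log canonical, as is the case when the $(X_t,\fra_t)$ are $F$-pure. Then
$$x\mapsto\mld_x(X_{f(x)},\fra_{f(x)})$$
is lower semicontinuous on the closed points of $\cX$, and takes finitely many values.
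\end{theorem}

\begin{proof}
We may assume that $T$ is affine and that $\cX$ is closed in $\AAA^N\times T$, with $c=N-n\geq1$. Lift the ideals $\fra_j$ to ideals $\frb_j$ on $\AAA^N\times T$, and put
$$\frc_t=I_{X_t}^c\cdot\prod_j\frb_{j,t}^{r_j}.$$
The factors of $\frc_t$ are generated by polynomials whose degrees are bounded independently of $t$.

Let $x\in X_t$ be a closed point, and let $g_1,\ldots,g_c$ generate $I_{X_t}$ at $x$. By Fedder's lemma \cite{Fedder}, every $p^{-e}$-linear endomorphism of $\cO_{X_t,x}$ is induced by a map
$$u\mapsto\phi\big((g_1\cdots g_c)^{q-1}u\big),$$
where $\phi$ is a $p^{-e}$-linear endomorphism of $\cO_{\AAA^N,x}$. Since $(g_1\cdots g_c)^{q-1}\in I_{X_t}^{c(q-1)}$, it follows that
$$\sigma(X_t,\fra_t)\subseteq\sigma(\AAA^N,\frc_t)\cdot\cO_{X_t}.$$
Using (b) twice, we obtain
$$\mld_x(X_t,\fra_t)=\mld_x(\AAA^N,\frc_t),\qquad\mld_x\big(\AAA^N,\frc_t\cdot\sigma(\AAA^N,\frc_t)^\epsilon\big)\geq0.$$
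We may thus apply Theorem~\ref{bounded} on $\AAA^N$. Together with (\ref{jets}), it gives an integer $\ell$, independent of $x$ and $t$, such that
\begin{equation}\label{finite_min}
\mld_x(X_t,\fra_t)=\min_{\mathbf m\in\{0,\ldots,\ell\}^{s+1}}\Big(c_{\mathbf m}(x,\frc_t)-cm_0-\sum_{j=1}^sr_jm_j\Big).
\end{equation}

It remains to see that each of these finitely many terms is lower semicontinuous, which we do as in \cite{EMY}. The $\ell$-jets on $\AAA^N$ through the points of $\cX$ are parametrized by $\cX\times\AAA^{N\ell}$. The conditions given by $\mathbf m$ define a closed subset $Q$ of this product, and
$$c_{\mathbf m}(x,\frc_{f(x)})=N(\ell+1)-\dim Q_x.$$
Rescaling the parameter of the jets preserves $Q_x$, so all the components of $Q_x$ contain the constant jet. Hence $\dim Q_x$ is the local dimension of the fiber at the zero section. By Chevalley's theorem, this is an upper semicontinuous function of $x$. Both assertions now follow from (\ref{finite_min}).
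\end{proof}

\begin{corollary}
Let $f\colon\cX\to T$ be a flat morphism of varieties whose closed fibers are normal $F$-pure local complete intersection varieties. The set of closed points $x$ at which $X_{f(x)}$ is terminal is open. The same holds with canonical in place of terminal.
\end{corollary}

\begin{proof}
By Theorem~\ref{family}, the sets $S_j=\{x\mid\mld_x(X_{f(x)})\leq j\}$ are closed. For $j<n$ they consist of singular points of the fibers, so they have codimension at least two in each fiber.

The variety $X_t$ fails to be terminal at $x$ exactly when $x$ lies in the closure of a point $\xi\in X_t$ of codimension at least two with $\mld_\xi(X_t)\leq1$. By Corollary~\ref{constructible}, this is equivalent to
$$\dim_x(S_{j+1}\cap X_t)\geq j\quad\text{for some }0\leq j\leq n-2.$$
This is a closed condition on $x$, by Chevalley's theorem. The log discrepancies of $X_t$ are integers, so the same argument with $S_j$ in place of $S_{j+1}$ applies to canonical singularities.
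\end{proof}

\begin{example}
Let $g\in k[x_1,\ldots,x_N]$ have degree $N$, and suppose that $(x_1\cdots x_N)^{p-1}$ appears in $g^{p-1}$. For $\omega=dx_1\wedge\cdots\wedge dx_N$, the polynomial $\Phi(g^{p-1})$ is a nonzero constant. Hence $(\AAA^N,(g))$ is $F$-pure, and Theorem~A applies to it however singular the hypersurface may be. The exponent here is the log canonical threshold, so this pair is not covered by the semicontinuity theorem of \cite{Shibata}.
\end{example}

\begin{remark}
Condition (\ref{star}) is a real restriction. For $p\equiv5\pmod 6$, the pair $(\AAA^2,(x^2+y^3)^{5/6})$ has the origin as a log canonical center, but it is not $F$-pure there. For such pairs a bound on $a_E(X,\fra)$ gives no bound on $\ord_E(\sigma)$, and Theorem~\ref{main} does not reach all the divisors of small log discrepancy.
\end{remark}

\begin{thebibliography}{EMY}

\bibitem[Amb]{Ambro}
F.~Ambro, On minimal log discrepancies, Math. Res. Lett. \textbf{6} (1999), 573--580.

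\bibitem[And]{Anderson}
G.~W.~Anderson, An elementary approach to $L$-functions mod $p$, J. Number Theory \textbf{80} (2000), 291--303.

\bibitem[Bli]{Blickle}
M.~Blickle, Test ideals via algebras of $p^{-e}$-linear maps, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BMS]{BMS}
M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, Discreteness and rationality of $F$-thresholds, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[BK]{BK}
M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics \textbf{231}, Birkh\"auser, Boston, 2005.

\bibitem[Can]{Canton}
E.~Canton, Berkovich log discrepancies in positive characteristic, Pure Appl. Math. Q. \textbf{16} (2020), 1465--1532.

\bibitem[Dat]{Datta}
R.~Datta, Frobenius splitting of valuation rings and $F$-singularities of centers, Algebra Number Theory \textbf{15} (2021), 2485--2512.

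\bibitem[DS]{DS}
R.~Datta and K.~E.~Smith, Frobenius and valuation rings, Algebra Number Theory \textbf{10} (2016), 1057--1090; correction, ibid. \textbf{11} (2017), 1003--1007.

\bibitem[dFM]{dFM}
T.~de~Fernex and M.~Musta\c{t}\u{a}, Limits of log canonical thresholds, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 491--515.

\bibitem[EM]{EM}
L.~Ein and M.~Musta\c{t}\u{a}, Inversion of adjunction for local complete intersection varieties, Amer. J. Math. \textbf{126} (2004), 1355--1365.

\bibitem[EMY]{EMY}
L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda, Jet schemes, log discrepancies and inversion of adjunction, Invent. Math. \textbf{153} (2003), 519--535.

\bibitem[Fed]{Fedder}
R.~Fedder, $F$-purity and rational singularity, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[FST]{FST}
O.~Fujino, K.~Schwede and S.~Takagi, Supplements to non-lc ideal sheaves, RIMS K\^oky\^uroku Bessatsu \textbf{B24} (2011), 1--46.

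\bibitem[HW]{HW}
N.~Hara and K.-i.~Watanabe, F-regular and F-pure rings vs. log terminal and log canonical singularities, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[Ish1]{Ishii1}
S.~Ishii, Finite determination conjecture for Mather--Jacobian minimal log discrepancies and its applications, arXiv:1703.08500.

\bibitem[Ish2]{Ishii2}
S.~Ishii, The minimal log discrepancies on a smooth surface in positive characteristic, arXiv:1905.12792.

\bibitem[IR]{IR}
S.~Ishii and A.~Reguera, Singularities in arbitrary characteristic via jet schemes, arXiv:1510.05210.

\bibitem[Kaw]{Kawakita}
M.~Kawakita, Minimal log discrepancies on smooth threefolds, arXiv:2312.13599.

\bibitem[KK]{KK}
H.~Knaf and F.-V.~Kuhlmann, Abhyankar places admit local uniformization in any characteristic, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 833--846.

\bibitem[Lan]{Landi}
A.~Landi, Minimal log discrepancies are lower semicontinuous and bounded, arXiv:2611.30971.

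\bibitem[MN]{MN}
M.~Musta\c{t}\u{a} and Y.~Nakamura, A boundedness conjecture for minimal log discrepancies on a fixed germ, Contemp. Math. \textbf{712} (2018), 287--306.

\bibitem[Shi]{Shibata}
K.~Shibata, Minimal log discrepancies in positive characteristic, arXiv:1912.04665.

\bibitem[Sho]{Shokurov}
V.~V.~Shokurov, Letters of a bi-rationalist V. Minimal log discrepancies and termination of log flips, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

\bibitem[Tak]{Takagi}
S.~Takagi, F-singularities of pairs and inversion of adjunction of arbitrary codimension, Invent. Math. \textbf{157} (2004), 123--146.

\bibitem[Zhu]{Zhu}
Z.~Zhu, Log canonical thresholds in positive characteristic, arXiv:1308.5445.

\end{thebibliography}
\end{document}
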